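\documentclass[preprint,12pt]{elsarticle}

\usepackage[a4paper, total={7.0in, 9.8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Span}{span}
\journal{}

\begin{document}

\begin{frontmatter}

\title{A short construction of a compatible lattice order on the complex field $\mathbb{C}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and, independently, Bao and Zhang have shown that $\CC$ admits a compatible lattice order, answering a 1956 question of Birkhoff and Pierce. We give a short proof of He's theorem: for each transcendental $t$ there is such an order which extends the order of $\Q$, satisfies $0\vee i=t$ and $1\wedge t=0$, and has the algebraic closure of $\Q(t)$ as a sublattice. The order is read off from a rational basis of $\CC$ given by a formula, and its compatibility with multiplication reduces to the inequality $r^2+s^2<(r+s)^2$. The proof needs no extension of valuations, ultrapower or transfinite construction of cones.
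\end{abstract}

\begin{keyword}
compatible lattice order; complex field; integral closure; lexicographic order
\end{keyword}

\end{frontmatter}

\section{Introduction}

A partial order on a field is \emph{compatible} if it is invariant under translations and its nonnegative elements are closed under multiplication. It is a \emph{lattice order} if any two elements $x,y$ have a supremum $x\vee y$ and an infimum $x\wedge y$. The equation $i^2=-1$ rules out a compatible total order on $\CC$, but it does not rule out orders in which $i$ and $0$ are incomparable.

Birkhoff and Pierce~\cite{BP} asked in 1956 whether $\CC$ has a compatible lattice order. Wilson~\cite{W} found non-total lattice orders on $\mathbb{R}$. Schwartz and Yang proved that $\CC$ has a compatible order which is \emph{directed}, meaning that any two elements have an upper bound~\cite{SY11}, and later determined all fields with this property~\cite{SY23}. Wang, Yuan, Zhang and Zhu~\cite{WYZZ} obtained concrete directed orders on $\CC$ from integral closures; these are not lattice orders.

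The question was settled in 2026 by two independent constructions. He~\cite{He} extends a valuation to the algebraic closure $K$ of $\Q(t)$, enumerates $K$, and repeatedly applies a cone enlargement lemma to obtain a basis of $K$ with nonnegative structure constants. The order then passes to an ultrapower of $K$, which is shown to be isomorphic to $\CC$ over $K$. Bao and Zhang~\cite{BZ} work in $\CC$ itself. They use a $\Q$-valued valuation, a system of rational powers of $t$, and a transfinite recursion governed by well-ordered monoids of rational numbers.

We give a direct proof of He's main theorem~\cite[Theorem~1.1]{He}. The assumption made there that $t$ is real and greater than $1$ is not needed.

\begin{theorem}\label{main}
Let $t\in\CC$ be transcendental over $\Q$, and let $K$ be the algebraic closure of $\Q(t)$ in $\CC$, a countable algebraically closed field containing $\Q(t,i)$. Then $\CC$ has a compatible lattice order $\preceq$ with the following properties.

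\textup{(1)} It induces the usual order on $\Q$. In particular, $0\prec1$.

\textup{(2)} $0\vee i=t$ and $1\wedge t=0$.

\textup{(3)} It induces a compatible lattice order on $K$, and joins and meets in $K$ agree with those in $\CC$.
\end{theorem}

Our approach is to filter $\CC$ by the rational subspaces $V_n=\Q t^n+t^{n-1}\OO$, where $\OO$ is a suitable subring. For one fixed set $E\subseteq\OO$ and every $n\geq2$, the space $V_n$ arises from $V_{n-1}$ by adjoining the basis vectors
$$
t^n\qquad\text{and}\qquad t^n+n^2t^{n-1}e\quad(e\in E).
$$
We make $t^n$ infinitely large compared with $V_{n-1}$ and order the other new directions coordinatewise. This gives a lattice order. When positive elements of levels $r$ and $s$ are multiplied, their weights $r^2$ and $s^2$ add. Since $r^2+s^2<(r+s)^2$, the product has a strictly positive coordinate at $t^{r+s}$, and this coordinate absorbs all terms of lower level.

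Several ingredients come from the papers above. The ring $\OO$ is the one used in~\cite{WYZZ}. Layers indexed by integers, beginning with $1,t,t-i$, appear in~\cite{He}. The closest construction is that of~\cite{BZ}, which already combines lexicographic extensions with coordinate directions of the form $t^h+x$. The new point is the weight $n^2$, used together with a lexicographic step at every integer level $n\geq2$. It lets us write down all the layers at once, so that no layer has to be adapted to the preceding ones.

Section~2 recalls what we need about lattice cones, and Section~3 sets up the filtration. Section~4 defines the order, Section~5 checks products, and Section~6 completes the proof. Beyond linear algebra, the construction uses only the existence of transcendence bases and the fact that an integral closure is a ring.

\section{Preliminaries}

Vector spaces, spans and bases are taken over $\Q$. Linear combinations are finite and have rational coefficients.

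\subsection{Lattice cones}

A \emph{cone} in a vector space $V$ is a subset $P$ which is closed under nonnegative linear combinations and satisfies $P\cap(-P)=\{0\}$. Writing $x\preceq y$ for $y-x\in P$ gives a translation invariant partial order. We call $P$ a \emph{lattice cone} if the \emph{positive part} $x^+=0\vee x$ exists for all $x\in V$. The order is then a lattice order, with
\begin{equation}\label{joins}
x\vee y=y+(x-y)^+,\qquad x\wedge y=x-(x-y)^+.
\end{equation}
For example, the nonnegative combinations of a basis form a lattice cone, in which $x^+$ is found by deleting the negative coordinates of $x$. Its order is the \emph{coordinate order}.

\subsection{Extension of a lattice cone}

The next lemma combines the classical lexicographic and direct products; compare~\cite[Section~3.2]{BZ}.

\begin{lemma}\label{step}
Let $P$ be a lattice cone in a subspace $V$ of $W$, and let $\{u\}\sqcup C$ be a basis of a complement of $V$. Write the elements of $W$ as $z=v+au+\sum_{b\in C}z_bb$ with $v\in V$. Let $P'$ consist of those $z$ for which all $z_b\geq0$ and
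$$
a>0,\qquad\text{or}\qquad a=0\ \text{ and }\ v\in P.
$$
Then $P'$ is a lattice cone in $W$, $P'\cap V=P$, and
\begin{equation}\label{plus}
z^+=w+\sum_{b\in C}\max\{z_b,0\}\,b,\qquad\text{where}\quad
w=\begin{cases}v+au,&a>0,\\ v^+,&a=0,\\ 0,&a<0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By its definition, $P'$ is a cone which meets $V$ in $P$. Its order is the product of an order on $V\oplus\Q u$ and the coordinate order on $\Span C$. So it suffices to show that $w$ is the positive part of $v+au$ in $V\oplus\Q u$. If $a\neq0$, then $v+au$ is comparable with $0$ and this is clear. If $a=0$, then $v^+$ is an upper bound of $0$ and $v$. Any upper bound $v'+a'u$ of $0$ and $v$ has either $a'>0$, or $a'=0$ and $v'\succeq v^+$. In both cases $v'+a'u\succeq v^+$.
\end{proof}

\section{An integral closure and a filtration of the complex field}

From now on, $t\in\CC$ is transcendental over $\Q$. We take the following lemma and its argument from~\cite[Section~2.1]{WYZZ}.

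\begin{lemma}\label{ring}
There is a subring $\OO$ of $\CC$ containing $\Q$, $i$ and $t^{-1}$ such that $t\notin\OO$ and $\CC=\bigcup_{n\geq0}t^n\OO$.
\end{lemma}

\begin{proof}
Extend $t$ to a transcendence basis of $\CC$ over $\Q$, and let $k$ be the field generated by the other members. Then $t$ is transcendental over $k$, and $\CC$ is algebraic over $k(t)$. For nonzero $f,g\in k[t]$ put $\deg(f/g)=\deg f-\deg g$, and put $\deg0=-\infty$. Let $\OO$ be the integral closure in $\CC$ of the ring $A=\{c\in k(t):\deg c\leq0\}$. It contains $\Q$, $i$ and $t^{-1}$.

If $c_1,\ldots,c_m\in A$, then $c_1t^{m-1}+\cdots+c_m$ has degree less than $m$, so it differs from $-t^m$. Hence $t\notin\OO$.

Every $z\in\CC$ satisfies an equation $z^m+c_1z^{m-1}+\cdots+c_m=0$ with $c_j\in k(t)$. Then $z/t^n$ satisfies the monic equation with coefficients $c_j/t^{nj}$. These lie in $A$ for large $n$, and then $z\in t^n\OO$.
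\end{proof}

For $n\geq0$ define
$$
V_n=\Q t^n+t^{n-1}\OO=t^nV_0.
$$
Since $t^{-1}\OO$ is an ideal of $\OO$, the space $V_0=\Q+t^{-1}\OO$ is a ring. Also $V_n\subseteq t^n\OO\subseteq V_{n+1}$. Therefore
\begin{equation}\label{filtration}
V_0\subseteq V_1\subseteq\cdots,\qquad \bigcup_{n\geq0}V_n=\CC,\qquad V_rV_s\subseteq V_{r+s}.
\end{equation}

\section{Construction of a weighted basis and its lattice order}

The ideal $t^{-1}\OO$ is proper because $t\notin\OO$, so it meets the field $\Q(i)\subseteq\OO$ only in $0$. Thus $1$ and $-i$ are linearly independent modulo $t^{-1}\OO$. Choose a basis $D$ of $t^{-1}\OO$, and extend it to a basis
$$
D\sqcup\{1\}\sqcup E\quad\text{of }\OO,\qquad\text{with }-i\in E.
$$
For $n\geq1$ and $e\in E$ put $b_{n,e}=t^n+n^2t^{n-1}e$, and define
$$
\begin{aligned}
B_1&=\{t\}\cup\{b_{1,e}:e\in E\}\cup\{1\}\cup\{t+d:d\in D\},\\
B_n&=\{t^n\}\cup\{b_{n,e}:e\in E\}\qquad(n\geq2).
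\end{aligned}
$$

\begin{lemma}\label{basis}
The set $B_1$ is a basis of $V_1$. For $n\geq2$, the set $B_n$ is a basis of a complement of $V_{n-1}$ in $V_n$. Hence $B=\bigcup_{n\geq1}B_n$ is a basis of $\CC$.
\end{lemma}

\begin{proof}
We have $V_0=\Q\oplus t^{-1}\OO$ and $\OO=V_0\oplus\Span E$. Multiplication by powers of $t$ gives
$$
V_n=\Q t^n\oplus t^{n-1}\OO=\Q t^n\oplus V_{n-1}\oplus t^{n-1}\Span E\qquad(n\geq1).
$$
So $\{t,1\}\cup D\cup E$ is a basis of $V_1$, and $\{t^n\}\cup n^2t^{n-1}E$ is a basis of a complement of $V_{n-1}$ in $V_n$. Adding one member of a basis to some of the others produces a basis of the same space. This yields $B_1$ and $B_n$, and the last assertion follows from~\eqref{filtration}.
\end{proof}

Let $P_1\subseteq V_1$ be the cone of nonnegative combinations of $B_1$. For $n\geq2$, let $P_n\subseteq V_n$ consist of the elements
\begin{equation}\label{cone}
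v+at^n+\sum_{e\in E}a_eb_{n,e}\qquad(v\in V_{n-1},\ \text{all }a_e\geq0)
\end{equation}
such that either $a>0$, or $a=0$ and $v\in P_{n-1}$. Put $P=\bigcup_{n\geq1}P_n$.

\begin{proposition}\label{lattice}
The set $P$ is a lattice cone in $\CC$. For $n\geq1$ we have $P\cap V_n=P_n$, and positive parts in $V_n$ agree with those in $\CC$. Each $z^+$ is obtained from $z$ by replacing some of its $B$-coordinates by zero.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{step} successively with $V=V_{n-1}$, $W=V_n$ and $u=t^n$. It shows that each $P_n$ is a lattice cone, and that for $m\geq n$ the order and the positive parts of $V_m$ restrict to those of $V_n$. Hence $P$ is a cone with $P\cap V_n=P_n$. If $z\in V_n$, then any upper bound of $0$ and $z$ in $\CC$ lies in some $V_m$ with $m\geq n$, so it lies above the positive part of $z$ in $V_n$. That element is therefore $0\vee z$ in $\CC$. The last assertion holds in $V_1$, and follows in $V_n$ from~\eqref{plus} by induction.
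\end{proof}

\section{Positivity of products}

Let $\Delta\subseteq\OO$ be the set of combinations $\sum_{e\in E}q_ee$ with all $q_e\geq0$ and $\sum_eq_e\leq1$.

\begin{lemma}\label{leading}
If $x\in P\setminus\Q$, then some positive rational multiple of $x$ belongs to
$$
t^r+r^2t^{r-1}g+V_{r-1}
$$
for some $r\geq1$ and $g\in\Delta$.
\end{lemma}

\begin{proof}
Take the least $r\geq1$ with $x\in V_r$. Since $x\in P_r$, its coordinates at the members of $B_r\setminus\{1\}$ are nonnegative. They are not all zero, by minimality if $r\geq2$ and because $x\notin\Q$ if $r=1$. Rescale $x$ so that their sum is $1$. All the other basis vectors of $V_r$ lie in $V_{r-1}$, and for $r=1$ we have $t+d\equiv t\pmod{V_0}$ for every $d\in D$. So $x$ is congruent modulo $V_{r-1}$ to a convex combination of $t^r$ and the $b_{r,e}$. Such a combination equals $t^r+r^2t^{r-1}g$ with $g\in\Delta$.
\end{proof}

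\begin{proposition}\label{products}
If $x,y\in P$, then $xy\in P$.
\end{proposition}

\begin{proof}
Since $1\in B_1$, we have $P\cap\Q=\Q_{\geq0}$, which settles the case of a rational factor. Otherwise, by Lemma~\ref{leading}, we may assume that
$$
x\in t^r+r^2t^{r-1}g+V_{r-1},\qquad y\in t^s+s^2t^{s-1}h+V_{s-1},
$$
with $r,s\geq1$ and $g,h\in\Delta$. Put $n=r+s\geq2$. By~\eqref{filtration}, the space $V_{n-1}$ contains $V_{r-1}V_s$ and $V_rV_{s-1}$. It also contains $t^{n-2}gh\in t^{n-2}\OO$. Thus
$$
xy=v+t^n+t^{n-1}(r^2g+s^2h)\qquad\text{for some }v\in V_{n-1}.
$$
Write $r^2g+s^2h=n^2\sum_ea_ee$. Then all $a_e\geq0$, and
$$
\sum_ea_e\leq\frac{r^2+s^2}{(r+s)^2}<1.
$$
Consequently
$$
xy=v+\Bigl(1-\sum_ea_e\Bigr)t^n+\sum_ea_eb_{n,e}
$$
has the form~\eqref{cone} with $a>0$, and so belongs to $P$.
\end{proof}

For instance, $(t-i)^2=-1+\frac12t^2+\frac12(t^2-4it)$, and the term $-1$ is absorbed by $\frac12t^2$.

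\section{The lattice order on the complex field}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{lattice} and~\ref{products}, the cone $P$ defines a compatible lattice order on $\CC$. On $V_1$, the order and the positive parts are computed coordinatewise in the basis $B_1$, which contains $1$, $t$ and $b_{1,-i}=t-i$. This gives~(1). It also gives~(2), since
$$
0\vee i=\bigl(t-(t-i)\bigr)^+=t,\qquad 1\wedge t=1-(1-t)^+=0.
$$

To obtain~(3), we begin the choice of $D$ and $E$ inside $K$. Put $\OO_K=\OO\cap K$. As $t\in K$, we have $t^n\OO\cap K=t^n\OO_K$ for every integer $n$; in particular $K=\bigcup_{n\geq0}t^n\OO_K$. Take a basis $D_K$ of $t^{-1}\OO_K$ and extend it to a basis $D_K\sqcup\{1\}\sqcup E_K$ of $\OO_K$ with $-i\in E_K$. The set $\{1\}\cup E_K$ is independent modulo $t^{-1}\OO$, because $t^{-1}\OO\cap K=\Span D_K$. We may therefore choose $D\supseteq D_K$ and $E\supseteq E_K$ in Section~4.

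The proof of Lemma~\ref{basis}, applied to $\OO_K,D_K,E_K$, now shows that $K$ is spanned by a subset of $B$. By the last assertion of Proposition~\ref{lattice}, $z\in K$ implies $z^+\in K$. By~\eqref{joins}, $K$ is closed under the joins and meets of $\CC$, which proves~(3).
\end{proof}

The order induced on $K$ is the one obtained by carrying out Section~4 within $K$. It is not the coordinate order used in the proof in~\cite{He}, since here $t^2$ exceeds every rational number.

We close with two consequences of the construction. The count in the first was obtained by Bao and Zhang~\cite{BZ} for their orders.

\begin{corollary}
For each transcendental $t$, there are $2^{\mathfrak c}$ orders as in Theorem~\ref{main}, where $\mathfrak c=2^{\aleph_0}$.
\end{corollary}

\begin{proof}
The field $\CC$ is a countable union of multiples of $t^{-1}\OO$, and $K$ is countable, so $|D\setminus K|=\mathfrak c$. Given $S\subseteq D\setminus K$, replace each $d\in S$ by $2d$ and form the corresponding order. For $d\in D\setminus K$, the element $t+2d=2(t+d)-t$ is then positive exactly when $d\in S$. This gives $2^{\mathfrak c}$ different cones, and $\CC$ has only $2^{\mathfrak c}$ subsets.
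\end{proof}

\begin{corollary}
A field has a compatible lattice order if and only if it has a compatible directed order.
\end{corollary}

\begin{proof}
Lattice orders are directed. Conversely, by~\cite{SY23}, a field with a compatible directed order has characteristic zero, and is formally real or contains an element $t$ transcendental over $\Q$. A formally real field has a compatible total order. In the other case, Sections~3--5 apply with this field in place of $\CC$, once the requirements $i\in\OO$ and $-i\in E$ are dropped; they served only to prove $0\vee i=t$.
\end{proof}

\end{document}
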